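# A short proof that the iterated minimum modulus condition makes the set of unbounded orbits connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osborne, Rippon and Stallard proved that the points with unbounded orbit under a transcendental entire function form a connected set whenever the iterates of the minimum modulus tend to infinity. We give a short, elementary proof of the general form of their theorem. It rests on one observation: the last time at which an orbit lies outside the comparison domains is constant on every continuum of points with bounded orbit. The proof applies to every continuous open map of the plane.

## 1. The theorem

For a map $f:\mathbb C\to\mathbb C$, let $K=K(f)$ be the set of points whose orbit $(f^n(z))_{n\ge0}$ is bounded, and let $I^+=I^+(f)=\mathbb C\setminus K$. Write $m(r)=\min_{|z|=r}|f(z)|$. A *continuum* is a nonempty compact connected set.

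**Theorem 1.** *Let $f:\mathbb C\to\mathbb C$ be continuous and open, for example a nonconstant entire function. Suppose there are bounded open sets $D_0,D_1,\dots$ such that*

* **(a)** *$f(\partial D_n)\cap D_{n+1}=\emptyset$ for all $n\ge0$;*
* **(b)** *each bounded set is contained in $D_n$ for all sufficiently large $n$.*

*Then $I^+$ is connected. Moreover, $\bigcup_{k\ge0}f^k(E)$ is bounded for every closed connected set $E\subset K$.*

**Corollary 2.** *If $f$ is a transcendental entire function and $m^n(r)\to\infty$ for some $r>0$, then $I^+$ is connected.*

Indeed, the sets $D_n=\{z:|z|<m^n(r)\}$ satisfy (a) by the definition of $m$, and (b) by hypothesis.

### Previous results

Corollary 2 is the main theorem of Osborne, Rippon and Stallard [ORS17, Theorem 1.2]. Their general form [ORS17, Theorem 3.1] is the connectedness statement of Theorem 1 under three further assumptions: $f$ is transcendental entire, each $D_n$ is a simply connected domain, and $D_{n+1}$ lies in a bounded component of $\mathbb C\setminus f(\partial D_n)$. They also show that closed connected subsets of $K$ are then bounded.

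Their proof rules out a closed connected subset of $K$ separating $I^+$ in two stages.

1. Bounded separating sets are excluded by their Theorem 2.7. This uses a result on escaping points [RS11, Lemma 4.1], the classification of Fatou components, and a harmonic measure theorem for wandering domains [OS16, Theorem 1.5].
2. Unbounded separating sets are excluded by an induction, their Lemma 3.2, which pushes a continuum forward while maintaining three properties and two marked points. A separate construction starts the induction, and a covering lemma pulls the result back.

They use the existence of points of period two to deduce Corollary 2. The same authors later refined Corollary 2 to include a rate of growth [ORS19, Theorem 1.5], again using the three-property induction [ORS19, Lemma 6.3]. These are the only proofs I know.

### What is new

The contribution is the proof in Section 2. We introduce an integer-valued function $\tau$ on $K$ and show in one paragraph that it is constant on continua. This replaces the three-property induction, its starting construction and the covering lemma. It handles both stages above, so no Fatou–Julia theory, harmonic measure or periodic points are needed. The three further assumptions also become unnecessary.

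The idea of cutting a continuum at $\partial D_n$ and applying (a) at the cut comes from [ORS17]. The use of nested subcontinua follows the classical proof of Sierpiński's theorem on partitions of continua [Sie18].

Sections 2 and 3 contain the whole proof. An independent appendix gives short proofs of the other two theorems stated in the introduction of [ORS17].

## 2. The proof

We use two classical facts of point-set topology, which the earlier proof also uses. Both are proved in Section 3.

**(T1)** *Let $E,A\subset\mathbb C$ be closed, with $E$ connected, $E\cap A$ compact and $E\not\subset A$. Then every component of $E\cap A$ meets $\partial A$.*

**(T2)** *If $S\subset\mathbb C$ is disconnected, then there is a closed connected set $E\subset\mathbb C\setminus S$ such that two different components of $\mathbb C\setminus E$ meet $S$.*

Assume the hypotheses of Theorem 1, and consider the closed sets
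$$A_n=\{z: f^n(z)\notin D_n\},\qquad n\ge0.$$
If $z\in\partial A_n$, then $f^n(z)\in\partial D_n$ by continuity. So (a) gives
$$\partial A_n\subset A_{n+1}.\tag{1}$$
By (b), a point of $K$ lies in only finitely many $A_n$. For $z\in K$, define
$$\tau(z)=\max\{n: z\in A_n\},$$
with $\tau(z)=-1$ if $z$ lies in none of these sets.

**Lemma 3.** *The function $\tau$ is constant on every continuum in $K$.*

*Proof.* Suppose that $\tau$ is nonconstant on a continuum $\Gamma\subset K$. Choose $b\in\Gamma$ with $n:=\tau(b)>\min_\Gamma\tau$. Then $b\in A_n$ and $\Gamma\not\subset A_n$. Let $\Gamma'$ be the component of $\Gamma\cap A_n$ containing $b$. By (T1), it contains a point $c\in\partial A_n$, and (1) gives $\tau(c)>n=\tau(b)$. So $\tau$ is again nonconstant on the continuum $\Gamma'\subset\Gamma$, and
$$\min_{\Gamma'}\tau=n>\min_\Gamma\tau .$$
Repeating this step gives a decreasing sequence of continua on which the minimum of $\tau$ tends to infinity. By compactness they have a common point, which contradicts the finiteness of $\tau$ on $K$. ∎

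**Proof of Theorem 1.** Let $E\subset K$ be closed and connected, and fix $\alpha\in E$. After discarding finitely many $D_n$ and renumbering, we may assume that every $D_n$ contains the whole orbit of $\alpha$. With $\tau$ defined from this sequence, $\tau(f^k(\alpha))=-1$ for all $k\ge0$.

If $\Gamma\subset E$ is a continuum containing $\alpha$, then Lemma 3 shows that $\tau=-1$ on each continuum $f^k(\Gamma)\subset K$. In particular,
$$f^k(\Gamma)\subset D_0\qquad\text{for all }k\ge0.\tag{2}$$
If $E$ were unbounded, (T1) with $A=\overline{D_0}$ would give such a continuum $\Gamma$ with a point outside $D_0$, contrary to (2) with $k=0$. So $E$ is itself a continuum, and (2) holds with $\Gamma=E$. This proves the second assertion.

Now suppose that $I^+$ is disconnected. By (T2), there is a closed connected set $E\subset K$ such that two components of $\mathbb C\setminus E$ meet $I^+$. Since $E$ is compact, one of these two components, say $G$, is bounded. Also $\partial G\subset E$. As $f^k$ is open, $|f^k|$ has no local maximum, so
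$$\sup_G|f^k|\le\max_E|f^k|\qquad\text{for all }k\ge0.$$
By the second assertion, the right-hand side is bounded independently of $k$. Hence $G\subset K$, a contradiction. ∎

## 3. The two topological facts

These facts and their proofs are standard. (T1) is the boundary bumping theorem. (T2) follows from the unicoherence of the plane and appears in this form in [Rem11, Lemma 3.1].

**Proof of (T1).** In a compact Hausdorff space, each component is the intersection of the clopen sets containing it [Eng89, Theorem 6.1.23]. So if a component of $E\cap A$ misses $\partial A$, then by compactness some nonempty clopen subset $Q$ of $E\cap A$ misses $\partial A$. Since $Q\subset\operatorname{int}A$, the set $Q$ is also clopen in $E$. Thus $E=Q\subset A$, a contradiction. ∎

**Proof of (T2).** Write $S=S_1\cup S_2$, where both sets are nonempty and neither meets the closure of the other. The open set
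$$U=\{z:\operatorname{dist}(z,S_1)<\operatorname{dist}(z,S_2)\}$$
contains $S_1$, and its closure misses $S_2$. Let $V$ be a component of $U$ meeting $S_1$, and let $W$ be a component of $\mathbb C\setminus\overline V$ meeting $S_2$. Put $E=\partial W$. Then $E\subset\partial V\subset\partial U$, so $E$ misses $S$, and $V$ and $W$ lie in different components of $\mathbb C\setminus E$.

It remains to show that $E$ is connected. The closed sets $X=\overline W$ and $Y=\mathbb C\setminus W$ have union $\mathbb C$ and intersection $E$. Both are connected: $Y$ is the union of $\overline V$ and the closures of the other components of $\mathbb C\setminus\overline V$, and each of these closures meets $\overline V$.

If $E$ is disconnected, there is a continuous function $u:\mathbb C\to\mathbb R$ with $u(E)=\{0,\pi\}$. The function equal to $e^{iu}$ on $X$ and to $e^{-iu}$ on $Y$ is then well defined and continuous. Since $\mathbb C$ is simply connected, it equals $e^{i\theta}$ for a continuous real function $\theta$. By connectedness, $\theta-u$ is constant on $X$ and $\theta+u$ is constant on $Y$. So $u$ is constant on $E$, a contradiction. ∎

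## 4. Remarks

**1. Lemma 3 is a case of Sierpiński's theorem.** That theorem says that if a continuum is a countable union of pairwise disjoint closed sets, then only one of them is nonempty [Sie18]. Put $A_{-1}=\mathbb C$. For every $N\ge-1$,
$$\{z\in K:\tau(z)=N\}=K\cap A_N\cap\bigcap_{n>N}\overline{\mathbb C\setminus A_n}.$$
Indeed, a point of the right-hand side with $t=\tau(z)>N$ would lie in $\partial A_t\subset A_{t+1}$, which is impossible. So the level sets of $\tau$ are closed in $K$, and Sierpiński's theorem gives a second proof of Lemma 3.

**2. Higher dimensions.** Sections 2 and 3 apply word for word to continuous open maps of $\mathbb R^d$ with $d\ge2$. In particular, Theorem 1 holds for nonconstant quasiregular maps.

## Appendix. The other two theorems of [ORS17]

Nothing here is used above. Let $f$ be any transcendental entire function, with Julia set $J$.

**Theorem 4** ([ORS17, Theorems 1.1 and 1.3]). *The set $I^+\cup\{\infty\}$ is connected. If $I^+$ is disconnected, then it has uncountably many components, infinitely many of which are unbounded.*

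We use the following standard results. Harmonic measure is denoted by $\omega$.

* **(F1)** $J$ is closed, unbounded and completely invariant. If open sets $V$ and $G$ both meet $J$, then $f^n(V\cap J)$ meets $G$ for all large $n$. This is the blowing-up property; see [Ber93] for the basic theory.
* **(F2)** If $U$ is a multiply connected Fatou component, then $\operatorname{dist}(0,f^n(U))\to\infty$ [Bak84, Theorem 3.1].
* **(F3)** The fast escaping set $A(f)\subset I^+$ has only unbounded components, and $\partial A(f)=J$ [RS05, RS12].
* **(F4)** Let $U,U'\subsetneq\mathbb C$ be simply connected domains, and let $B\subset\partial U$ and $B'\subset\partial U'$ be compact. If $g$ is entire, $g(U)\subset U'$ and $g(B)\subset B'$, then $\omega(z,B,U)\le\omega(g(z),B',U')$ for $z\in U$ [Ran95, Theorem 4.3.8].
* **(F5)** There is an absolute constant $c$ such that, for every simply connected domain $U\subset\mathbb C\setminus\{p\}$, every $w\in U$ and every $R>0$,
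$$\omega\big(w,\partial U\cap\overline{D}(p,R),U\big)\le c\sqrt{R/|w-p|}.$$
This follows from Beurling's projection theorem [GM05, Chapter III, §9] after the substitution $\zeta\mapsto R/(\zeta-p)$.

The next lemma adapts the harmonic measure method of [RS11] and [OS16]. The corresponding statement in [ORS17, Lemma 2.6] leaves out non-univalent Baker domains and their preimages.

**Lemma 5.** *Every component of $I^+$ meets $J$.*

*Proof.* Let $z\in I^+$ lie in a Fatou component $U$. By normality $U\subset I^+$, so it suffices to show that the nonempty set $\partial U\subset J$ meets $I^+$.

Suppose that $\partial U\subset K$. Let $U_n$ be the Fatou component containing $f^n(U)$, so that $f^n(\partial U)\subset\partial U_n$. Each $\partial U_n$ meets $K$, so each $U_n$ is simply connected by (F2). Fix $p\in J$. The compact sets
$$B_R=\{\zeta\in\partial U:|f^n(\zeta)-p|\le R\text{ for all }n\ge0\},\qquad R\in\mathbb N,$$
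cover $\partial U$, and the point $\infty$ has harmonic measure zero. Hence some $B_R$ has positive harmonic measure. By (F4) and (F5),
$$0<\omega(z,B_R,U)\le\omega\big(f^n(z),\partial U_n\cap\overline{D}(p,R),U_n\big)\le c\sqrt{R/|f^n(z)-p|}$$
for all $n$. Thus $z\in K$, a contradiction. ∎

**Proof of Theorem 4.** An open set $G$ with $\partial G\subset K$ contains every component of $I^+$ that it meets. By Lemma 5, if such a set meets $I^+$, then it meets $J$.

If $I^+\cup\{\infty\}$ were disconnected, there would be a bounded open set $G$ meeting $I^+$ with $\partial G\subset K$. It would meet $J$, and so by (F3) it would contain an unbounded component of $A(f)$. This is impossible.

Now suppose that $I^+$ is covered by disjoint open sets $G_0$ and $G_1$, both of which meet it. Their boundaries lie in $K$, so both sets meet $J$.

We claim that $\overline C\cap J$ is nowhere dense in $J$ for each component $C$ of $I^+$. Otherwise, by (F1), some $f^n(\overline C)$ meets both $G_0$ and $G_1$. By continuity, so does the connected set $f^n(C)\subset I^+$, a contradiction.

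Since $J\subset\overline{A(f)}$, the claim shows that infinitely many components of $I^+$ meet $A(f)$. They are unbounded by (F3). Finally,
$$I^+\cap J=\bigcap_{R\in\mathbb N}\ \bigcup_{n\ge0}\{z\in J:|f^n(z)|>R\}$$
is a countable intersection of dense open subsets of $J$, by (F1). By the claim and Baire's theorem, it cannot be covered by countably many components of $I^+$. ∎

## References

Result numbers for [ORS17] and [ORS19] refer to the arXiv versions.

[Bak84] I. N. Baker, Wandering domains in the iteration of entire functions, *Proc. London Math. Soc.* (3) 49 (1984), 563–576.

[Ber93] W. Bergweiler, Iteration of meromorphic functions, *Bull. Amer. Math. Soc.* 29 (1993), 151–188.

[Eng89] R. Engelking, *General Topology*, 2nd ed., Heldermann, 1989.

[GM05] J. B. Garnett and D. E. Marshall, *Harmonic Measure*, Cambridge University Press, 2005.

[ORS17] J. W. Osborne, P. J. Rippon and G. M. Stallard, Connectedness properties of the set where the iterates of an entire function are unbounded, *Ergodic Theory Dynam. Systems* 37 (2017), 1291–1307; arXiv:1504.05611.

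[ORS19] J. W. Osborne, P. J. Rippon and G. M. Stallard, The iterated minimum modulus and conjectures of Baker and Eremenko, *J. Anal. Math.* 139 (2019), 521–558; arXiv:1609.06644.

[OS16] J. W. Osborne and D. J. Sixsmith, On the set where the iterates of an entire function are neither escaping nor bounded, *Ann. Acad. Sci. Fenn. Math.* 41 (2016), 561–578.

[Ran95] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[Rem11] L. Rempe, Connected escaping sets of exponential maps, *Ann. Acad. Sci. Fenn. Math.* 36 (2011), 71–80.

[RS05] P. J. Rippon and G. M. Stallard, On questions of Fatou and Eremenko, *Proc. Amer. Math. Soc.* 133 (2005), 1119–1126.

[RS11] P. J. Rippon and G. M. Stallard, Boundaries of escaping Fatou components, *Proc. Amer. Math. Soc.* 139 (2011), 2807–2820.

[RS12] P. J. Rippon and G. M. Stallard, Fast escaping points of entire functions, *Proc. London Math. Soc.* (3) 105 (2012), 787–820.

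[Sie18] W. Sierpiński, Un théorème sur les continus, *Tôhoku Math. J.* 13 (1918), 300–303.
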